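\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\n}{\nabla}
\newcommand{\hc}{\hat c}
\newcommand{\eps}{\varepsilon}
\newcommand{\gro}{\mathfrak{o}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Detr}{\operatorname{Det}^{\mathrm{rel}}}
\newcommand{\Trr}{\operatorname{Tr}^{\mathrm{rel}}}
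\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\rat}{\rho_{\mathrm{an}}}
\newcommand{\rtt}{\rho_{\eps,\gro}}
\newcommand{\etr}{\eta_{\mathrm{trivial}}}
\newcommand{\teta}{\tilde\eta}
\newcommand{\TRS}{T^{\mathrm{RS}}}
\newcommand{\Oi}{O(t^{-\infty})}

\begin{document}

\title[An exact Cheeger--M\"uller theorem]{An Exact Cheeger--M\"uller Theorem\\ for the Refined Analytic Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Kappeler computed the quotient of their refined analytic torsion and the Turaev torsion up to an unknown phase on each connected component of the space of representations. The later Cheeger--M\"uller theorems for complex-valued torsions concern the square of this quotient. We compute the quotient itself, for every complex representation of the fundamental group of a closed oriented manifold of odd dimension. A vector field representing the Euler structure splits the symbol of the odd signature operator in two. The quotient is an explicit fourth root of unity times the exponential of the Atiyah--Patodi--Singer invariant of one of the two parts. For $SL(n,\CC)$-representations in dimension three this invariant is the Chern--Simons invariant.

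We deduce this from a formula which expresses the Turaev torsion, with its sign, through $\zeta$-regularized determinants. That formula holds on every closed manifold of Euler characteristic zero, in any dimension and with no orientability assumption.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%------------------------------------------------------
\section{Introduction}\label{S:intro}

Let $M$ be a closed connected oriented manifold of odd dimension and let $E\to M$ be a flat complex vector bundle of rank $n$ with monodromy $\alpha$. The determinant line of $H^\bullet(M,E)$ contains the refined analytic torsion $\rat(E)$ of Braverman and Kappeler \cite{BK1,BK2}. It also contains the combinatorial torsion $\rtt(E)$ of Turaev and Farber--Turaev \cite{Tu86,Tu90,FT}, which depends on an Euler structure $\eps$ and a cohomological orientation $\gro$. The main comparison theorem of \cite[\S14]{BK1} says that, for $\alpha$ in a neighborhood of the acyclic unitary representations,
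\begin{equation}\label{E:BK}
 \frac{\rat(E)}{\rtt(E)}\ =\ e^{i\phi_{\mathcal C}}\,\sqrt{e^{-2\pi i\langle \mathbf{Arg}_\alpha,\,c(\eps)+\widehat L_1\rangle}} .
\end{equation}
Here $e^{2\pi i\mathbf{Arg}_\alpha}=\det\alpha$, the homology classes $c(\eps)$ and $\widehat L_1$ are characteristic classes of $\eps$ and $M$, and $\phi_{\mathcal C}$ is an unknown real constant attached to the connected component $\mathcal C$ containing $\alpha$. Braverman and Kappeler asked for the value of $\phi_{\mathcal C}$. They also asked for which $\alpha$ the two torsions agree for some $\eps$ and $\gro$. In this paper we answer both questions.

\subsubsection*{The comparison formula}
Represent $\eps$ by a nowhere vanishing vector field $X$. We associate to $X$ a Dirac operator $D_X$, whose symbol is a direct summand of the symbol of the odd signature operator. We prove that for \emph{every} $\alpha$
\begin{equation}\label{E:intro}
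 \frac{\rat(E)}{\rtt(E)}\ =\ \kappa^n\, e^{-2\pi i\,(\eta(D_{X,E})-n\,\eta(D_X))},
\end{equation}
where $D_{X,E}$ is $D_X$ twisted by $E$ and $\kappa$ is an explicit power of $i$ depending only on $M$ and $\gro$, cf.\ Theorem~\ref{T:main}. The representation need not be acyclic or deformable to a unitary one, and no sign is left undetermined.

\subsubsection*{An analytic formula for the Turaev torsion}
The refined analytic torsion identifies odd forms with even forms by the chirality operator. One can use Clifford multiplication by $X$ instead. We show that the resulting invariant, normalized by means of the trivial line bundle, is \emph{equal} to the Turaev torsion, cf.\ Theorem~\ref{T:X}. This holds whenever $\chi(M)=0$, that is, on all closed manifolds which carry Euler structures.

\subsubsection*{Relative determinants}
All our operators on $E$ are obtained by twisting operators on $M$. Locally they cannot be distinguished from the corresponding operators on the trivial bundle of rank $n$. We therefore divide every determinant by its counterpart for the trivial bundle. The quotients have no local anomalies, and they converge under the Witten deformation. No square roots are taken, so the sign is kept. The only comparison theorem that we use is the classical Cheeger--M\"uller theorem \cite{Ch,Mu} for the trivial line bundle.

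\subsubsection*{Related works}
Formula \eqref{E:BK} was extended to all representations in \cite{BK3}, again with an unknown phase on each component. Huang \cite{Hu} computed the phase on the components which contain a unitary representation, with an ambiguity of at least a sign. Burghelea and Haller \cite{BH2} introduced a complex-valued analytic torsion for bundles carrying a non-degenerate symmetric bilinear form. They and Su--Zhang \cite{SZ} compared it with the square of the Turaev torsion. Cappell and Miller \cite{CM} proved a theorem of this type for arbitrary flat bundles. These invariants were related to $\rat$ in \cite{BK4,BK5}. All of them are quadratic in the torsion, so they determine at most the square of \eqref{E:intro}. The sign of the combinatorial torsion was studied in \cite{Fa,BK1,BK3}, where two representations in the same connected component are compared. For line bundles on 3-manifolds Mikhaylov \cite[\S2.3]{Mi} conjectured an index formula for the sign on all components. We prove it in Corollary~\ref{C:sign}.

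Several ideas in the proof have appeared before. Local terms in the Witten deformation were cancelled by comparing two locally isomorphic situations in \cite{BFK96,Br}. Non-self-adjoint Witten deformations occur in \cite{BH2,SZ,CM}. Our treatment of the small eigenvalues follows Bismut and Zhang \cite{BZ2,Zh}. The use of vector fields as symmetries of the symbol of $\dd+\dd^*$ is due to Atiyah \cite{At}. The appearance of an $\eta$-invariant in the determinant of a Dirac operator with a large mass is known in physics as the parity anomaly \cite{ADM}.

%------------------------------------------------------
\section{Summary of the Main Results}\label{S:summary}

Throughout the paper $(M,g)$ is a closed connected Riemannian manifold of dimension $d$ with $\chi(M)=0$, and $(E,\n)$ is a flat complex vector bundle of rank $n$ over $M$. We write $E_0$ for the trivial flat bundle of rank $n$ and $\CC$ for the trivial line bundle.

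\subsection{Notation}\label{SS:notation}
A differential operator $P$ between vector bundles over $M$ has a \emph{twist} $P_E$, which equals $P\otimes 1$ in each local flat trivialization of $E$. Thus $\dd_E=\n$ and $(PQ)_E=P_EQ_E$. Set $\D=\dd+\dd^*$ and $\Delta=\D^2$. No metric on $E$ enters $\D_E$ and $\Delta_E$, and in general these operators are not self-adjoint.

We identify $TM$ with $T^*M$. On $\Lambda^\bullet=\Lambda^\bullet T^*M\otimes\CC$ put $c(\xi)=\xi\wedge-\iota_\xi$ and $\hc(\xi)=\xi\wedge+\iota_\xi$. Then $c(\xi)^2=-|\xi|^2$, $\hc(\xi)^2=|\xi|^2$, and $c(\xi)$ anticommutes with $\hc(\xi')$. The leading symbol of $\D$ is $ic(\xi)$.

Let $A$ be a first order elliptic operator with self-adjoint leading symbol. Following \cite{Gi,BK1,BK2}, set
\[
 \eta(s,A)=\sum_{\operatorname{Re}z>0}z^{-s}-\sum_{\operatorname{Re}z<0}(-z)^{-s},\qquad
 \eta(A)=\frac{\eta(0,A)+m_+-m_-+m_0}{2}.
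\]
Here $z$ runs over the eigenvalues of $A$, the numbers $m_\pm$ count the eigenvalues in $\pm i\RR_{>0}$, and $m_0$ is the multiplicity of $0$. All multiplicities are algebraic.

\subsection{The refined analytic torsion}\label{SS:rat}
Suppose that $M$ is oriented and $d=2r-1$. The chirality operator is $\Gamma=i^r(-1)^{k(k+1)/2}*$ on $k$-forms. It is a self-adjoint involution with $\dd^*=\Gamma\dd\Gamma$. Hence it commutes with $c(\xi)$ and anticommutes with $\hc(\xi)$. Let $B$ be the restriction of $\Gamma\D$ to even forms. Then $B_E=\Gamma\n+\n\Gamma$ is the even part of the odd signature operator.

For $\lambda\ge0$ let $\Pi$ be the spectral projection of $\Delta_E$ for the disc $|z|\le\lambda$. Its image $F$ is a finite dimensional subcomplex of $\Omega^\bullet(M,E)$ with cohomology $H^\bullet(M,E)$. Denote by $B^+$ and $B^-$ the restrictions of $B_E$ to $\Ker\Pi\cap\Ker(\n\Gamma)$ and $\Ker\Pi\cap\Ker\n$. The refined analytic torsion is, cf.\ \cite[\S2]{BK3},
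\begin{equation}\label{E:rat}
 \rat(E)\ =\ e^{i\pi n\etr}\,\frac{\Det_\theta(B^+)}{\Det_\theta(-B^-)}\ \Phi_F[\Gamma],\qquad \etr=\tfrac12\eta(0,B).
\end{equation}
Here $\theta\in(-\pi,0)$ is an Agmon angle, and $\Phi_F[\Gamma]\in\Det H^\bullet(M,E)$ is the element defined by $\Gamma:F^\od\to F^\ev$, cf.\ Subsection~\ref{SS:detline}. If $B_E$ is bijective one can take $F=0$, and $\rat(E)$ is the number $T_\alpha$ of \cite{BK1}.%
\footnote{The preprint version of \cite{BK1} has $\frac12\int_NL(p)$, with $\partial N=M\sqcup M$, in place of $\etr$. With that normalization the constant $\kappa$ below is multiplied by $\exp i\pi\big(\frac12\int_NL(p)-\etr\big)$.}

The real operator $i^{-r}\Gamma$ maps odd harmonic forms isomorphically onto even ones. It thus defines an orientation $\gro_M$ of $\Det H^\bullet(M,\RR)$, which by continuity does not depend on $g$. Set
\begin{equation}\label{E:kappa}
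 b=\dim H^\ev(M,\RR),\qquad \kappa=\pm\, i^{(1-r)b}\quad\text{for}\quad \gro=\pm\gro_M .
\end{equation}

\subsection{The Dirac operator of a vector field}\label{SS:DX}
Let $X$ be a unit vector field on the oriented odd-dimensional manifold $M$. Then $i\Gamma\hc(X)$ is a self-adjoint involution of $\Lambda^\ev$ which commutes with the leading symbol of $B$. Let $\Lambda_X$ be its $(+1)$-eigenbundle, so that $\Lambda^\ev=\Lambda_X\oplus\Lambda_{-X}$. Define $D_X$ on sections of $\Lambda_X$ to be $B$ followed by the orthogonal projection onto $\Lambda_X$. It is a self-adjoint operator of Dirac type, and $B-(D_X\oplus D_{-X})$ has order zero. Set
\[
 \teta_X(E)\ =\ \eta(D_{X,E})-n\,\eta(D_X)\ \in\ \CC/\ZZ .
\]
For unitary $E$ this is the invariant which the index theorem for flat bundles \cite{APS3} computes topologically from the symbol of $D_X$.

\begin{Thm}\label{T:main}
Let $M$ be a closed connected oriented manifold of odd dimension. Let $X$ be a unit vector field, $\eps$ its Euler structure, and $\gro$ a cohomological orientation. Then for every flat complex vector bundle $E$ of rank $n$
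\begin{equation}\label{E:main}
 \frac{\rat(E)}{\rtt(E)}\ =\ \kappa^n\, e^{-2\pi i\,\teta_X(E)} .
\end{equation}
\end{Thm}

For $d\ge2$ every Euler structure comes from a vector field \cite{Tu90}. The circle is discussed in Subsection~\ref{SS:circle}.

\subsection{The analytic torsion of a vector field}\label{SS:rhoX}
We now drop the assumptions on orientation and parity. Let $X$ be a nowhere vanishing vector field. The operator $\hc(X)\D$ preserves even forms, and the eigenvalues of its leading symbol are $\pm i|X||\xi|$. Its determinant can therefore be defined with the spectral cut along the negative real axis. Put
\[
 \mu_k=(-1)^{k+1}\lfloor k/2\rfloor .
\]
If $\Delta_E$ is bijective, we set
\begin{equation}\label{E:rhoX}
 \rho_X(E)\ =\ \Det_{-\pi}\big(\hc(X)\D_E|_{\Omega^\ev}\big)\,\prod_{k=0}^d\Det_{-\pi}\big(\Delta_E|_{\Omega^k}\big)^{\mu_k}.
\end{equation}
For general $E$ it is a non-zero element of $\Det H^\bullet(M,E)$, cf.\ Definition~\ref{D:rho}.

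Let $\TRS(M)=\prod_k\Det'(\Delta|_{\Omega^k})^{(-1)^{k+1}k/2}$ be the Ray--Singer torsion of the trivial line bundle, the prime indicating that the kernel is omitted. Give $\Det H^\bullet(M,\CC)$ the $L^2$-norm coming from harmonic forms. Let $\kappa_X$ be the unique complex number for which $\kappa_X^{-1}\rho_X(\CC)$ is real, is positive with respect to $\gro$, and has norm $\TRS(M)$.

\begin{Thm}\label{T:X}
Let $M$ be a closed connected manifold, $X$ a nowhere vanishing vector field on $M$, $\eps$ its Euler structure, and $\gro$ a cohomological orientation. Then for every Riemannian metric and every flat complex vector bundle $E$ of rank $n$
\[
 \rtt(E)\ =\ \kappa_X^{-n}\,\rho_X(E).
\]
\end{Thm}

\subsection{Applications}
If $E$ is topologically trivial, then $\teta_X(E)$ is the integral of a Chern--Simons form, cf.\ Corollary~\ref{C:CS}. In particular, for a flat $SL(n,\CC)$-connection $\n=\dd+A$ on an oriented 3-manifold,
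\begin{equation}\label{E:CS3}
 \frac{\rat(E)}{\rtt(E)}\ =\ \kappa^n\exp\Big(\frac{i}{4\pi}\int_M\Tr\big(A\wedge\dd A+\tfrac23A^3\big)\Big).
\end{equation}
In Section~\ref{S:appl} we also decide when the two torsions can be made equal, and we compute the phase of the Turaev torsion of every acyclic unitary representation.

%------------------------------------------------------
\section{Preliminaries on the Combinatorial Torsion}\label{S:comb}

In this section we fix the sign conventions and recall how the Turaev torsion is read off from a Morse function.

\subsection{Determinant lines}\label{SS:detline}
All finite dimensional graded spaces $V=\bigoplus_{k=0}^dV^k$ in this paper satisfy $\dim V^\ev=\dim V^\od$. Set
\[
 \Det V=\operatorname{Hom}\big(\Lambda^{\rm top}V^\od,\Lambda^{\rm top}V^\ev\big),\qquad \nu(V)=\sum_k\lfloor k/2\rfloor\dim V^k .
\]
An isomorphism $\gamma:V^\od\to V^\ev$ defines an element $[\gamma]\in\Det V$. We identify $\Det V\otimes\Det W$ with $\Det(V\oplus W)$ by $[\gamma]\otimes[\gamma']=[\gamma\oplus\gamma']$.

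Given a complex $(C,\partial)$, choose a graded decomposition $C=H\oplus A\oplus\partial A$ with $H\oplus\partial A=\Ker\partial$. Let $h$ be $\partial^{-1}$ on $\partial A$ and zero on $A$. Then $\partial-h$ maps $(A\oplus\partial A)^\ev$ isomorphically onto $(A\oplus\partial A)^\od$. Define a linear isomorphism
\begin{equation}\label{E:Phi}
 \Phi_C:\Det C\to\Det H^\bullet(C),\qquad \Phi_C\big[\gamma_H\oplus(\partial-h)^{-1}\big]=[\gamma_H].
\end{equation}
Two decompositions differ by a unipotent automorphism of the complex which is the identity on cohomology, so $\Phi_C$ is well defined. It is natural under isomorphisms of complexes and compatible with direct sums. If $C$ is acyclic, then
\begin{equation}\label{E:acyclic}
 \Phi_C[\gamma]=\det\big(\gamma(\partial-h)|_{C^\ev}\big).
\end{equation}

We will often use the following property of the exponents $\mu_k$. The sum $\mu_{k-1}+\mu_k$ is $-1$ for even $k$ and $0$ for odd $k$. Hence, whenever $x_0=x_{d+1}=0$,
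\begin{equation}\label{E:mu}
 \sum_{k=0}^d\mu_k\,(x_k+x_{k+1})\ =\ -\sum_{k\ \ev}x_k .
\end{equation}

\begin{Lem}\label{L:fd}
Let $\delta$ be an operator of degree $-1$ on $C$ such that $\delta^2=0$ and $\Delta=(\partial+\delta)^2$ is bijective. Then
\[
 \Phi_C\big[(\partial+\delta)^{-1}\big]=(-1)^{\nu(C)}\prod_k\det(\Delta|_{C^k})^{\mu_k}.
\]
\end{Lem}
\begin{proof}
Take $A=\delta C$, so that $h=\delta\Delta^{-1}$. The operator $(\partial+\delta)^{-1}(\partial-h)$ equals $1$ on $\delta C$ and $-\Delta^{-1}$ on $\partial C$. Let $y_k$ be the determinant of $-\Delta$ on $\partial C^{k-1}$. By \eqref{E:acyclic} the left hand side is $\prod_{k\ \ev}y_k^{-1}$. Since $\det(-\Delta|_{C^k})=y_ky_{k+1}$, the lemma follows from \eqref{E:mu}.
\end{proof}

\subsection{The Farber--Turaev torsion}\label{SS:FT}
Fix a CW-decomposition of $M$ with oriented cells. Let $C$ and $C(E)$ be its cochain complexes with coefficients in $\RR$ and in $E$. An Euler structure $\eps$ is represented by paths joining a base point to all the cells. Parallel transport along these paths identifies the graded space $C(E)$ with $C\otimes\CC^n$. Choose a signed bijection $\gamma:C^\od\to C^\ev$ between the odd and the even cells such that $\Phi_C[\gamma]$ is positive with respect to $\gro$. Then
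\begin{equation}\label{E:FT}
 \rtt(E)=\Phi_{C(E)}[\gamma\otimes1]\ \in\ \Det H^\bullet(M,E),
\end{equation}
cf.\ \cite{Tu90,FT}. Clearly $\rtt(E_0)=\rtt(\CC)^{\otimes n}$. Reversing $\gro$ multiplies $\rtt(E)$ by $(-1)^n$. The group $H_1(M,\ZZ)$ acts freely and transitively on Euler structures, and a class $\sigma$ multiplies $\rtt(E)$ by $\det\alpha(\sigma)^{\pm1}$. The Cheeger--M\"uller theorem \cite{Ch,Mu,BZ1} for the trivial line bundle states that
\begin{equation}\label{E:CM}
 |\rtt(\CC)|_{L^2}=\TRS(M).
\end{equation}

\begin{Rem}\label{R:signs}
The papers \cite{BK2} and \cite{FT} insert different signs into the isomorphism $\Det C\to\Det H^\bullet(C)$. An exact comparison needs a single convention, and we use \eqref{E:Phi} for both torsions. For acyclic $E$ this gives the usual complex numbers, as we now check.

Consider an acyclic finite dimensional complex with a chirality operator. If its signature operator is bijective, then \eqref{E:acyclic} gives $\Phi[\Gamma]=\det B^+/\det(-B^-)$, which is also the value in \cite{BK2}. The two conventions differ by a sign depending only on the dimensions, and all possible dimensions occur with a bijective signature operator. So they always agree.

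Next, if $C(E)$ is acyclic then $\dim A^k=na_k$, where $a_k$ depends only on the numbers of cells. Therefore \eqref{E:acyclic} differs from the usual alternating product of determinants by a sign $s^n$, where $s=\pm1$ does not depend on $E$ or $n$. This sign only affects which of the two cohomological orientations is called $\gro$.
\end{Rem}

\subsection{Morse functions and vector fields}\label{SS:Morse}
We use the following known facts, cf.\ Laudenbach's appendix to \cite{BZ1} and \cite{Tu90,FT,BH1}. There are a Morse function $f$ and a metric $g$ which satisfy the Smale transversality condition and such that, near each critical point $p$ of index $k$, in suitable coordinates $x=(x',x'')\in\RR^k\times\RR^{d-k}$,
\begin{equation}\label{E:chart}
 g=\textstyle\sum_j(\dd x^j)^2,\qquad f=k-\tfrac12|x'|^2+\tfrac12|x''|^2 .
\end{equation}
The descending manifolds $W_p$, oriented by $\dd x^1\wedge\dots\wedge\dd x^k$, are the cells of a CW-decomposition which can be used in \eqref{E:FT}. They have finite volume and parallel transport in $E$ over them is bounded. Integration over them is a chain map
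\[
 I:\Omega^\bullet(M,E)\longrightarrow C(E)=\textstyle\bigoplus_pE_p
\]
which induces the de Rham isomorphism.

Let $U$ be an open ball containing all the critical points. Let $Y$ be a nowhere vanishing vector field equal to $\grad f$ outside a compact subset of $U$. Under Turaev's correspondence, \emph{the Euler structure of $Y$ is represented by paths lying in $U$}. (This fixes our convention; some authors use $-\grad f$.)

Every nowhere vanishing field is homotopic to such a $Y$ for a suitable $U$. For the circle this is clear. If $d\ge2$, an isotopy which drags one critical point around a loop moves $U$ to another ball and changes the Euler structure by plus or minus the class of the loop. So every Euler structure occurs. Finally, two fields with the same Euler structure are by definition homotopic outside a small ball, and that ball may be placed in $U$.

%------------------------------------------------------
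\section{Relative Determinants of Elliptic Operators}\label{S:rel}

In this section we compare determinants of operators on $E$ with those of the corresponding operators on $E_0$.

\subsection{Regularized determinants}\label{SS:det}
Call an operator \emph{admissible} if it is the sum of an elliptic differential operator of positive order and a smoothing operator. An angle $\theta$ is \emph{principal} for $P$ if the leading symbol of $P$ has no eigenvalues on the ray $R_\theta=e^{i\theta}[0,\infty)$. A small sector around $R_\theta$ then contains only finitely many eigenvalues of $P$. For invertible $P$ set $\Det_\theta P=\exp(-\zeta'_{\theta'}(0,P))$. Here $\theta'$ is any Agmon angle close to $\theta$, and complex powers are defined by $\theta'<\arg z<\theta'+2\pi$. If $P$ is not invertible, set $\Det_\theta P=0$. We need three standard facts, cf.\ \cite{Se,Sh,BFK92,KV}.
\begin{enumerate}
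\item[(D1)] In a smooth (holomorphic) family $P_u$ with principal angle $\theta$ the determinant is smooth (holomorphic). Where $P_u$ is invertible, $\frac{d}{du}\log\Det_\theta P_u$ is the finite part at $s=0$ of $\Tr(\dot P_uP_u^{-s-1})$.
\item[(D2)] If $S$ is smoothing, then $\Det_\theta(P(1+S))=\Det_\theta(P)\det(1+S)$.
\item[(D3)] The operators $P^{-s}$ form a holomorphic family of pseudo-differential operators, whose complete symbol is determined locally by that of $P$. If $d$ is odd and $P$ has even order and positive leading symbol, then $\zeta(0,P)=0$.
\end{enumerate}

\subsection{Matched pairs}\label{SS:pairs}
Let $W,W'$ be vector bundles over $M$. A \emph{matched pair} $A=(A_E,A_{E_0})$ consists of pseudo-differential operators from $W\otimes E$ to $W'\otimes E$ and from $W\otimes E_0$ to $W'\otimes E_0$ which have the same complete symbol in every local flat trivialization of $E$. The two twists of a differential operator form a matched pair, and so do any two smoothing operators. Sums and products of matched pairs are matched, and so are the inverses of invertible elliptic ones.

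In a flat trivialization the Schwartz kernel $k(x,y)$ of $A_E-A_{E_0}$ is smooth. For $W=W'$ put
\[
 \Trr A=\int_M\operatorname{tr}k(x,x),\qquad \Detr_\theta A=\frac{\Det_\theta A_E}{\Det_\theta A_{E_0}},
\]
the latter for invertible admissible pairs. A change of flat trivialization conjugates $A_E$ by a constant matrix. This does not change the partial trace of its kernel over $\CC^n$, so $\Trr$ is well defined. It vanishes on pairs of differential operators. On operators of order less than $-d$ it equals $\Tr A_E-\Tr A_{E_0}$.

\begin{Lem}\label{L:var}
{\rm(a)} For matched pairs $A$ and $A'$ one has $\Trr(AA')=\Trr(A'A)$.

{\rm(b)} Let $P_u$ be a smooth family of invertible admissible matched pairs with principal angle $\theta$. Then
\[
 \frac{d}{du}\log\Detr_\theta P_u=\Trr\big(\dot P_uP_u^{-1}\big).
\]
\end{Lem}
\begin{proof}
(a) By a fine partition of unity we may assume that each of $A$ and $A'$ is either smoothing or has its kernel supported in the square of a small ball. If one of them is smoothing, the usual trace property applies on $E$ and on $E_0$. If the two balls are disjoint, both products vanish. Otherwise both lie in one ball, over which we trivialize $E$. The differences $S=A_E-A_{E_0}$ and $S'=A'_E-A'_{E_0}$ are smoothing, and
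\[
 \Trr(AA')=\Tr(SA'_E+A_{E_0}S')=\Tr(A'_ES+S'A_{E_0})=\Trr(A'A).
\]

(b) By (D3) the pair $\dot P_uP_u^{-s-1}$ is matched, and the smooth difference of its kernels is holomorphic in $s$. Hence $\Trr(\dot P_uP_u^{-s-1})$ is entire. For large $\operatorname{Re}s$ it is the difference of the two traces in (D1). Its value at $s=0$ is therefore the difference of their finite parts.
\end{proof}

The right hand side in (b) does not involve $\theta$. This has the following consequence.

\begin{Cor}\label{C:cuts}
Let $P$ be an invertible admissible matched pair from $W$ to $W'$. Let $G,G':W'\to W$ be bundle isomorphisms, and let $\theta$ and $\theta'$ be principal angles for $GP$ and $G'P$. Then $\Detr_\theta(GP)/\Detr_{\theta'}(G'P)$ depends on $P$ only through its leading symbol.
\end{Cor}
\begin{proof}
Join two such pairs with the same leading symbol by a complex affine line $P_u$. The pair $P_u$ is invertible for $u$ outside a discrete set, whose complement is connected. By Lemma~\ref{L:var}, the numerator and the denominator both have logarithmic derivative $\Trr(\dot P_uP_u^{-1})$ there.
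\end{proof}

\subsection{Operators with a large parameter}\label{SS:param}
Consider $P(\tau)=\sum_{|a|\le m}\tau^aP_a$, where $\tau\in[0,\infty)^l$, $m\ge1$, and $P_a$ is a differential operator of order at most $m-|a|$. Its \emph{symbol with parameter} is $\sum_a\tau^a\sigma_{m-|a|}(P_a)(x,\xi)$. The family is \emph{elliptic with parameter} if this symbol is invertible for $(\xi,\tau)\ne0$. In that case, cf.\ \cite[\S9]{Sh}, $P(\tau)_E$ is invertible for large $|\tau|$, its inverse is a pseudo-differential operator with parameter, and the $L^2$-norm of the inverse is $O(|\tau|^{-m})$.

Suppose that $E$ is flatly trivialized over an open set $U$, and let $\psi\in C_c^\infty(U)$. Choose $\psi_1\in C_c^\infty(U)$ equal to $1$ near the support of $\psi$. Then
\[
 \psi P_E^{-1}\psi-\psi P_{E_0}^{-1}\psi\ =\ \psi P_E^{-1}\,[\psi_1,P]\,P_{E_0}^{-1}\psi .
\]
The coefficients of $[\psi_1,P]$ vanish near the support of $\psi$. By pseudo-locality with parameter,
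\begin{equation}\label{E:local}
 \psi P(\tau)_E^{-1}\psi-\psi P(\tau)_{E_0}^{-1}\psi\ =\ O(|\tau|^{-\infty})
\end{equation}
in every $C^N$-norm of the kernel, and hence in the trace norm. In particular, $\Trr P(\tau)^{-1}=O(|\tau|^{-\infty})$. These statements hold uniformly for the families $P(\tau)-z$ with $|z|\le1$.

\begin{Prop}\label{P:limit}
Let $P(t)$, $t\ge0$, be a family as above. Suppose that for $(\xi,t)\neq0$ its symbol with parameter has no eigenvalues on $R_\theta$. Then $\Detr_\theta P(t)\to1$ as $t\to\infty$.
\end{Prop}
\begin{proof}
The family $P(t)-(t')^me^{i\theta}$ is elliptic with parameter $(t,t')$. So for large $t$ neither twist of $P(t)$ has spectrum in the union of $R_\theta$ and the closed unit disc. For $z$ in this union, $\Trr(P(t)-z)^{-1}=O((t+|z|)^{-\infty})$. The difference of the two $\zeta$-functions equals
\[
 \frac{i}{2\pi}\int z^{-s}\,\Trr(P(t)-z)^{-1}\,dz ,
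\]
where the contour runs along both sides of $R_\theta$ and around the unit circle. This integral is entire in $s$, and its derivative at $s=0$ is $\Oi$.
\end{proof}

The next proposition shows that a perturbation supported where $E$ is trivial does not change this limit.

\begin{Prop}\label{P:excision}
Let $P(t)$ be as in Proposition~\ref{P:limit}, and let $U$ and $\psi$ be as in \eqref{E:local}. Let $V(t)$ be the sum of a bundle endomorphism and a smoothing operator, with $\psi V=V\psi=V$. Let it act on $E$-valued sections through the trivialization over $U$. Assume that for large $t$ both $P_E+V$ and $P_{E_0}+V$ are invertible, and that the norms of $V$ and $(P_{E_0}+V)^{-1}$ grow at most polynomially in $t$. Then
\[
 \lim_{t\to\infty}\Detr_\theta\big(P(t)+V(t)\big)=1 .
\]
\end{Prop}
\begin{proof}
Fix a large $t$. For $*\in\{E,E_0\}$ regard $S_*=\psi P_*^{-1}\psi$ as a compact operator on $\CC^n$-valued sections over $U$. Set $Z_*(u)=1+uVS_*$ for $u\in\CC$. The operator $P_*+uV$ is invertible if and only if $Z_*(u)$ is, and then
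\begin{equation}\label{E:res}
 \psi(P_*+uV)^{-1}\psi=S_*Z_*^{-1},\qquad Z_*^{-1}=1-uV(P_*+uV)^{-1}\psi .
\end{equation}
We claim that, whenever $Z_{E_0}(u)$ is invertible,
\begin{equation}\label{E:Fred}
 \frac{\Det_\theta(P_E+uV)}{\Det_\theta(P_{E_0}+uV)}\ =\ \Detr_\theta(P)\cdot\det\big(1+uV(S_E-S_{E_0})Z_{E_0}^{-1}\big).
\end{equation}
Both sides are holomorphic on the complement of a discrete set, and they agree at $u=0$. So it suffices to compare their logarithmic derivatives near $0$. By Lemma~\ref{L:var} and \eqref{E:res}, that of the left hand side is
\[
 \Trr\big(V\psi(P+uV)^{-1}\psi\big)=\Tr\big(\dot Z_EZ_E^{-1}-\dot Z_{E_0}Z_{E_0}^{-1}\big).
\]
The Fredholm determinant in \eqref{E:Fred} is $\det Z$ with $Z=Z_EZ_{E_0}^{-1}$. Its logarithmic derivative is $\Tr\big(\dot Z_EZ_E^{-1}-Z\dot Z_{E_0}Z_{E_0}^{-1}Z^{-1}\big)$. Since $Z-1$ is of trace class, $\Tr(ZAZ^{-1}-A)=0$ for every bounded $A$. This proves \eqref{E:Fred}.

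Now put $u=1$. By \eqref{E:res} the norm of $Z_{E_0}^{-1}$ grows at most polynomially in $t$. So by \eqref{E:local} the Fredholm determinant tends to $1$. It remains to apply Proposition~\ref{P:limit}.
\end{proof}

%------------------------------------------------------
\section{A Common Generalization of the Two Analytic Torsions}\label{S:general}

In this section we obtain $\rat$ and $\rho_X$ from one construction and study its behavior under deformations.

\subsection{Setting}
A \emph{torsion datum} consists of a metric $g$, a smooth real function $w$, a bundle isomorphism $G:\Lambda^\od\to\Lambda^\ev$, and a principal angle $\theta$ for $G\D|_{\Omega^\ev}$. In this section we write
\[
 \delta=e^{2w}\,(\dd^*)_E\,e^{-2w},\qquad \Delta=(\n+\delta)^2=\n\delta+\delta\n .
\]
Let $\Pi$ be the spectral projection of $\Delta$ for a disc $|z|\le\lambda$, and put $Q=1-\Pi$ and $F=\IM\Pi$. The projection $\Pi$ commutes with $\n$ and $\delta$. The operator $\delta\Delta^{-1}$ contracts $\IM Q$, so $F$ has cohomology $H^\bullet(M,E)$. Since $\chi(M)=0$, we can choose an isomorphism $K:F^\ev\to F^\od$. The operators
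\[
 P=(\n+\delta)Q+K\Pi:\ \Omega^\ev(M,E)\to\Omega^\od(M,E),\qquad L_k=(\Delta Q+\Pi)|_{\Omega^k(M,E)}
\]
are admissible and invertible.

\begin{Def}\label{D:rho}
The torsion of $E$ with respect to the datum $(g,w,G,\theta)$ is
\begin{equation}\label{E:rho}
 \rho(E)=(-1)^{\nu(F)}\,\Det_\theta(GP)\,\prod_{k}\Det_{-\pi}(L_k)^{\mu_k}\cdot\Phi_F[K^{-1}]\ \in\ \Det H^\bullet(M,E).
\end{equation}
We denote it by $\rho_X(E)$ for the datum $(g,0,\hc(X),-\pi)$. If $M$ is oriented and $d$ is odd, we denote it by $\rho_\Gamma(E)$ for the datum $(g,0,\Gamma,-\pi/2)$.
\end{Def}

This element does not depend on $K$. Indeed, by (D2), passing to $K'$ multiplies $\Det_\theta(GP)$ by $\det(K^{-1}K')$, and it divides $[K^{-1}]$ by the same number. It does not depend on $\lambda$ either. If $F$ is enlarged to $F\oplus C$, extend $K$ by $\n+\delta$ on $C$. Then $P$ is unchanged, and the changes in the other three factors cancel by Lemma~\ref{L:fd}. Note also that $\rho(E_0)=\rho(\CC)^{\otimes n}$.

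\begin{Prop}\label{P:rat}
If $M$ is oriented and $d$ is odd, then $\rat(E)=e^{i\pi n\etr}\rho_\Gamma(E)$.
\end{Prop}
\begin{proof}
Take $K=\Gamma|_{F^\ev}$. Choose $\theta\in(-\pi,0)$ so that $\theta$ and $\theta+\pi$ are Agmon angles for $B_E$. Then $\Gamma P=B_EQ+\Pi$, and $\Det_{-\pi/2}(\Gamma P)=\Det_\theta(B^+)\Det_\theta(B^-)$. In view of \eqref{E:rat} we have to show that
\begin{equation}\label{E:Bminus}
 \Det_\theta(B^-)\,\Det_\theta(-B^-)=(-1)^{\nu(F)}\prod_k\Det_{-\pi}(L_k)^{-\mu_k}.
\end{equation}
Let $z$ be an eigenvalue of $B^-$. One of the numbers $\pm z$ has argument in $(\theta,\theta+\pi)$, and the argument of the other is larger by $\pi$. Hence
\begin{equation}\label{E:zeta}
 \zeta_\theta(s,B^-)+\zeta_\theta(s,-B^-)=(1+e^{-i\pi s})\,\zeta_{2\theta}\big(s/2,(B^-)^2\big).
\end{equation}
The operator $(B^-)^2$ is the restriction of $\Delta$ to the closed even forms in $\IM Q$. Apply \eqref{E:mu} with $x_k$ equal to the $\zeta$-function of $\Delta$ on the closed $k$-forms in $\IM Q$. This gives
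\[
 \zeta_{2\theta}\big(s,(B^-)^2\big)=-\sum_k\mu_k\big(\zeta_{2\theta}(s,L_k)-\dim F^k\big).
\]
By (D3) its value at $s=0$ is the integer $\sum_k\mu_k\dim F^k$, which has the parity of $\nu(F)$. Differentiating \eqref{E:zeta} at $s=0$ and exponentiating we obtain \eqref{E:Bminus}.
\end{proof}

\subsection{The double quotient}
Fix $\eps$ and $\gro$. To a torsion datum we associate the number
\begin{equation}\label{E:R}
 \calR\ =\ \frac{\rho(E)}{\rtt(E)}\Big/\frac{\rho(E_0)}{\rtt(E_0)}\ =\ \frac{\rho(E)}{\rtt(E)}\cdot\Big(\frac{\rho(\CC)}{\rtt(\CC)}\Big)^{-n}.
\end{equation}

\begin{Prop}\label{P:inv}
The number $\calR$ is constant in every smooth family $(g_u,w_u,G_u,\theta)$ of torsion data.
\end{Prop}
\begin{proof}
It suffices to show that the derivative vanishes at $u=0$. We make the following choices both on $E$ and on $E_0$. Take $\lambda>0$ which is not the modulus of an eigenvalue of $\Delta$ at $u=0$. For small $u$ the projection $\Pi_u$ is smooth in $u$. Its restriction $J_u:F_0\to F_u$ is an isomorphism of complexes which induces the identity on the de Rham cohomology. Put $K_u=J_uK_0J_u^{-1}$. Then $\nu(F_u)$ and $\Phi_{F_u}[K_u^{-1}]$ are constant. By Lemma~\ref{L:var},
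\begin{equation}\label{E:dlog}
 \frac{d}{du}\log\calR=\Trr(\dot GG^{-1})+\Trr(P^{-1}\dot P)+\sum_k\mu_k\Trr(L_k^{-1}\dot L_k).
\end{equation}
The first term is zero, because $\dot GG^{-1}$ is a bundle map.

The operators $P^{-1}$ and $L_k^{-1}$ commute with $\Pi$. So only the diagonal blocks of $\dot P$ and $\dot L_k$ with respect to $1=\Pi+Q$ contribute to \eqref{E:dlog}. We have $\Pi\dot\Pi\Pi=Q\dot\Pi Q=0$ and $K_u\Pi_u\Pi_0=\Pi_uK_0\Pi_0$. It follows that at $u=0$
\[
 \Pi\dot P\Pi=0,\quad Q\dot PQ=Q\dot\delta Q,\qquad \Pi\dot L_k\Pi=0,\quad Q\dot L_kQ=Q(\n\dot\delta+\dot\delta\n)Q .
\]
Let $N$ be $\Delta^{-1}$ on $\IM Q$ and zero on $F$. It commutes with $\n$ and $\delta$. Put $x_k=\Trr(N\n\dot\delta|_{\Omega^k})$, so that $x_0=x_{d+1}=0$. The operator $N\delta\dot\delta$ lowers the degree by two and has no trace. Hence
\[
 \Trr(P^{-1}\dot P)=\Trr\big(N(\n+\delta)\dot\delta|_{\Omega^\ev}\big)=\sum_{k\ \ev}x_k .
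\]
By Lemma~\ref{L:var}(a),
\[
 \Trr(L_k^{-1}\dot L_k)=x_k+\Trr\big(N\dot\delta\n|_{\Omega^k}\big)=x_k+x_{k+1}.
\]
Thus \eqref{E:dlog} vanishes by \eqref{E:mu}.
\end{proof}

%------------------------------------------------------
\section{Equality with the Turaev Torsion}\label{S:Witten}

In this section we prove Theorem~\ref{T:X}. By \eqref{E:CM}, $\kappa_X=\rho_X(\CC)/\rtt(\CC)$. So the theorem is equivalent to the following statement.

\begin{Prop}\label{P:R=1}
If $\eps$ is the Euler structure of $X$, then $\calR=1$ for the datum $(g,0,\hc(X),-\pi)$.
\end{Prop}

The proof takes the next four subsections.

\subsection{The Witten deformation}
By Proposition~\ref{P:inv} we may deform $g$ and $X$. So let $f$, $g$, $U$ be as in Subsection~\ref{SS:Morse}, and assume that $X=\grad f$ outside a compact subset of $U$. By the same proposition we may compute $\calR$ from the datum $(g,tf,\hc(X),-\pi)$ for any $t$. We will let $t\to\infty$.

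Conjugation by $e^{tf}$ commutes with $\hc(X)$ and does not change determinants. It replaces $\n$ by $e^{-tf}\n e^{tf}$, and $\n+\delta$ by the twist of
\[
 \D_t=\D+t\,\hc(\dd f).
\]
We work with the conjugated operators and omit the subscript $E$. The chain map to $C(E)$ is now $I_t=I\circ e^{tf}$. All estimates below apply to $E_0$ as well as to $E$.

Fix a flat trivialization of $E$ over $U$. It gives the identification $C(E)=C\otimes\CC^n$ which appears in \eqref{E:FT}. Choose disjoint closed coordinate balls $U_p\subset U$ of a common radius around the critical points. If $q$ has index $k$, then $f\le k$ on $W_q$, and $f$ stays away from $k$ outside any neighborhood of $q$ in $W_q$. So, if the radius is small, the following holds for $p$ and $q$ of equal index:
\begin{equation}\label{E:disjoint}
 W_q\cap U_p=\emptyset\quad\text{for }q\ne p,\qquad W_p\cap U_p=\{x''=0\}.
\end{equation}
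Choose $\psi\in C_c^\infty(U)$, $0\le\psi\le1$, equal to $1$ near all the $U_p$ and near the support of $X-\grad f$. For the estimates we use a Hermitian metric on $E$ which is the standard one near the support of $\psi$.

\subsection{Small eigenvalues}
Let $\beta\ge0$ be a radial cut-off function supported in $U_p$ and equal to $1$ near $x=0$, the same for all $p$. For $p$ of index $k$ let $\omega_{p,t}$ be the form
\[
 \beta(x)\,e^{-t|x|^2/2}\,\dd x^1\wedge\dots\wedge\dd x^k
\]
divided by its $L^2$-norm. By \eqref{E:chart}, $\D_t\omega_{p,t}$ vanishes near $p$. Hence it is $\Oi$ with all its derivatives. Define a graded isometry and an orthogonal projection by
\[
 j:C\otimes\CC^n\to\Omega^\bullet(M,E),\quad j(p\otimes v)=\omega_{p,t}\otimes v,\qquad \Pi^0=jj^* .
\]
Since $\D_t$ is formally self-adjoint near the balls $U_p$, both $\D_t\Pi^0$ and $\Pi^0\D_t$ have norm $\Oi$.

For the trivial bundle we use the basic estimate of the Witten deformation, cf.\ \cite[Chapters 4 and 5]{Zh}: there is $c>0$ such that, for large $t$,
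\begin{equation}\label{E:gap}
 \|\D_ts\|\ge c\sqrt t\,\|s\|\qquad\text{for all } s\perp\IM j .
\end{equation}
We extend it to $E$. If $s\perp\IM j$, then $\psi s\perp\IM j$. The form $\psi s$ can be viewed as $E_0$-valued, so \eqref{E:gap} applies to it. On $(1-\psi)s$ the operator $\D_t$ agrees with $\D+t\hc(X)$, which is elliptic with parameter. So $\|\D_t(1-\psi)s\|\ge ct\|(1-\psi)s\|$. The commutator $[\D_t,\psi]=c(\dd\psi)$ does not depend on $t$. Therefore $\|s\|\le \mathrm{const}\cdot t^{-1/2}(\|\D_ts\|+\|s\|)$, and \eqref{E:gap} holds on $E$ with a smaller constant.

Let $\Pi$ be the spectral projection of $\D_t^2$ for the unit disc and let $F=\IM\Pi$. We claim that
\begin{equation}\label{E:small}
 \|\Pi-\Pi^0\|=\Oi,\qquad \|\D_t\Pi\|=\Oi,\qquad \|\Pi j-j\|_{C^0}=\Oi .
\end{equation}
The operator $\D'=(1-\Pi^0)\D_t(1-\Pi^0)$ differs from $\D_t$ by a finite rank operator of norm $\Oi$. For $|z|\le2$ the restriction of $\D'-z$ to $(\IM j)^\perp$ has index zero, and by \eqref{E:gap} it is bounded below by a multiple of $\sqrt t$. So it is invertible. Thus the resolvent of $\D'$ is bounded on the unit circle uniformly in $t$, and the spectral projection of $\D'$ for the unit disc is $\Pi^0$. By the Neumann series, the resolvent of $\D_t$ on the unit circle exists and differs from that of $\D'$ by $\Oi$. This gives the first estimate in \eqref{E:small}. In particular,
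\[
 \tilde\jmath=\Pi j:\ C\otimes\CC^n\longrightarrow F
\]
is a graded isomorphism, and $\tilde\jmath^{-1}\Pi=j^*+\Oi$. The second estimate follows from $\D_t\tilde\jmath=\Pi\D_tj$. For the third, write
\[
 \Pi j-j=\frac1{2\pi i}\oint_{|z|=1}z^{-1}(z-\D_t)^{-1}\D_tj\,dz .
\]
In the Sobolev norms we have the elliptic estimate $\|s\|_{l+1}\le C_l\big(\|(z-\D_t)s\|_l+t\|s\|_l\big)$. By induction, the norm of $(z-\D_t)^{-1}$ on the $l$-th Sobolev space is $O(t^l)$. Since $\D_tj=\Oi$ in every Sobolev norm, the Sobolev embedding theorem completes the proof of \eqref{E:small}.

\subsection{The finite dimensional factor}
In \eqref{E:rho} we take $\lambda=1$ and
\[
 K=\tilde\jmath\,(\gamma\otimes1)^{-1}\tilde\jmath^{-1},
\]
with $\gamma$ as in \eqref{E:FT}. The sign $(-1)^{\nu(F)}$ is the same for $E$ and $E_0$. On the $k$-cells we have $f\le k$. So \eqref{E:disjoint} and the third estimate in \eqref{E:small} give
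\[
 I_t\tilde\jmath\,|_{C^k\otimes\CC^n}=e^{kt}\big(a_k(t)\cdot1+\Oi\big),\qquad a_k(t)=\int_{W_p}e^{t(f-k)}\omega_{p,t}.
\]
The positive number $a_k(t)$ is of order $t^{d/4-k/2}$. It depends neither on the critical point $p$ of index $k$ nor on $E$. Thus $I_t:F\to C(E)$ is an isomorphism of complexes for large $t$. By the naturality of $\Phi$,
\[
 \Phi_F[K^{-1}]=\Phi_{C(E)}\big[(I_t\tilde\jmath)(\gamma\otimes1)(I_t\tilde\jmath)^{-1}\big]=a(t)^n\,\big(1+\Oi\big)\,\rtt(E),
\]
where $a(t)=\prod_k\big(e^{kt}a_k(t)\big)^{(-1)^k\dim C^k}$. The factor $a(t)^n$ cancels in \eqref{E:R}. We obtain
\begin{equation}\label{E:Rlim}
 \calR=\lim_{t\to\infty}\ \Detr_{-\pi}\big(\hc(X)P\big)\,\prod_k\Detr_{-\pi}(L_k)^{\mu_k},
\end{equation}
where $P=\D_t(1-\Pi)+K\Pi$ on even forms and $L_k=\D_t^2(1-\Pi)+\Pi$ on $k$-forms.

\subsection{Proof of Proposition~\ref{P:R=1}}
Set $K^0=j(\gamma\otimes1)^{-1}j^*$ on even forms. By \eqref{E:small}, the differences
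\[
 P-(\D_t+K^0),\qquad L_k-(\D_t^2+\Pi^0)
\]
are smoothing operators of bounded rank and of norm $\Oi$. The block diagonal operators $\D'+K^0$ and $\D'+\Pi^0$ have uniformly bounded inverses. They differ by $\Oi$ from $P$ and from $\D_t(1-\Pi)+\Pi$, and the square of the last operator is $\bigoplus_kL_k$. So $P$, $L_k$, $\D_t+K^0$ and $\D_t^2+\Pi^0$ all have uniformly bounded inverses. By (D2) we may therefore replace $P$ by $\D_t+K^0$ and $L_k$ by $\D_t^2+\Pi^0$ in \eqref{E:Rlim}.

Recall that $\D_t^2=\D^2+tH+t^2|\dd f|^2$, where $H$ is a bundle map. Write
\begin{align*}
 \hc(X)(\D_t+K^0)&=\Big(\hc(X)\D+t|X|^2\Big)+\hc(X)\Big(t\,\hc(\dd f-X)+K^0\Big),\\
 \D_t^2+\Pi^0&=\Big(\D^2+tH+t^2|X|^2\Big)+\Big(t^2\big(|\dd f|^2-|X|^2\big)+\Pi^0\Big).
\end{align*}
The symbols with parameter of the first summands have eigenvalues $\pm i|X||\xi|+t|X|^2$ and $|\xi|^2+t^2|X|^2$. Since $X$ has no zeros, these do not lie on $R_{-\pi}$ for $(\xi,t)\ne0$. Each second summand $V$ satisfies $\psi V=V\psi=V$ and has norm $O(t^2)$. By Proposition~\ref{P:excision}, every relative determinant in \eqref{E:Rlim} tends to $1$. Hence $\calR=1$. This proves Proposition~\ref{P:R=1} and Theorem~\ref{T:X}. \hfill$\square$

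%------------------------------------------------------
\section{The Quotient of the Refined Analytic and the Turaev Torsions}\label{S:main}

From now on $M$ is oriented, $d=2r-1$, and $X$ is a unit vector field with Euler structure $\eps$. In this section we prove Theorem~\ref{T:main} by comparing $\rho_\Gamma$ with $\rho_X$.

\subsection{The two spectral cuts and the $\eta$-invariant}
We recall a computation from \cite[\S4]{BK1}. Let $A$ be an invertible admissible operator of order one with self-adjoint leading symbol. Take $\theta$ slightly larger than $-\pi/2$. Let $\zeta_+(s)$ be the sum of $z^{-s}$ over the eigenvalues with $\theta<\arg z<\theta+\pi$, and let $\zeta_-(s)$ be the sum of $(-z)^{-s}$ over the others. Then $\zeta_+(0)-\zeta_-(0)=2\eta(A)$. By (D3), $\zeta_+(0)+\zeta_-(0)=\zeta(0,A^2)=0$. Moreover,
\[
 \zeta_\theta(s,A)=\zeta_+(s)+e^{-i\pi s}\zeta_-(s),\qquad \zeta_{\theta+\pi}(s,A)=e^{-2\pi is}\zeta_+(s)+e^{-i\pi s}\zeta_-(s).
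\]
Differentiating at $s=0$ we get
\begin{equation}\label{E:deteta}
 \Det_{-\pi/2}A=e^{-\frac12\zeta_{2\theta}'(0,A^2)}\,e^{-i\pi\eta(A)},\qquad \frac{\Det_{-\pi/2}A}{\Det_{\pi/2}A}=e^{-2\pi i\eta(A)} .
\end{equation}

\begin{Lem}\label{L:mass}
Let $D$ be a self-adjoint elliptic differential operator of order one on $M$, and let $\teta=\eta(D_E)-n\eta(D)$. Then $\teta$ modulo $\ZZ$ depends only on $E$ and the leading symbol of $D$, and
\[
 \lim_{t\to\infty}\Detr_{-\pi/2}(D+it)=1,\qquad \lim_{t\to\infty}\Detr_{-\pi/2}(D-it)=e^{-2\pi i\teta}.
\]
\end{Lem}
\begin{proof}
The first limit is a case of Proposition~\ref{P:limit}. The same proposition gives $\Detr_{\pi/2}(D-it)\to1$. By Corollary~\ref{C:cuts}, the quotient $\Detr_{-\pi/2}A/\Detr_{\pi/2}A$ is the same for all invertible admissible matched pairs $A$ with the leading symbol of $D$. To compute it, add to $D_E$ and to $D_{E_0}$ their spectral projections for the eigenvalue $0$. This makes them invertible and does not change their $\eta$-invariants. By \eqref{E:deteta} the quotient is $e^{-2\pi i\teta}$. Taking $A=D-it$ we obtain the second limit.
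\end{proof}

\begin{Prop}\label{P:GammaX}
For every flat bundle $E$ of rank $n$,
\[
 \frac{\rho_\Gamma(E)}{\rho_X(E)}=\Big(\frac{\rho_\Gamma(\CC)}{\rho_X(\CC)}\Big)^n\,e^{-2\pi i\,\teta_X(E)} .
\]
\end{Prop}
\begin{proof}
Use the same $\lambda$ and $K$ in \eqref{E:rho} for both torsions. We have to show that
\[
 q:=\frac{\Detr_{-\pi/2}(\Gamma P)}{\Detr_{-\pi}(\hc(X)P)}
\]
equals $e^{-2\pi i\teta_X(E)}$. By Corollary~\ref{C:cuts} we may replace $P$ by any invertible pair with the leading symbol of $\D|_{\Omega^\ev}=\Gamma B$. For large $t$ we take the twists of
\[
 P(t)=\Gamma\,(D_X\oplus D_{-X})+t\,\hc(X).
\]
The symbol with parameter of $\hc(X)P(t)$ has eigenvalues $\pm i|\xi|+t$. So the denominator of $q$ tends to $1$ by Proposition~\ref{P:limit}. Since $\Gamma\hc(X)=\mp i$ on $\Lambda_{\pm X}$, we have
\[
 \Gamma P(t)=(D_X-it)\oplus(D_{-X}+it).
\]
By Lemma~\ref{L:mass} the numerator of $q$ tends to $e^{-2\pi i\teta_X(E)}$.
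\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Propositions~\ref{P:rat}, \ref{P:R=1} and \ref{P:GammaX} give
\[
 \frac{\rat(E)}{\rtt(E)}=\Big(\frac{\rat(\CC)}{\rtt(\CC)}\Big)^n\,e^{-2\pi i\,\teta_X(E)} .
\]
It remains to show that $\rat(\CC)=i^{(1-r)b}\rho_{\eps,\gro_M}(\CC)$. Apply \eqref{E:rho} to the trivial line bundle with $\lambda=0$ and $K=\Gamma$. Then $F$ is the space of harmonic forms. Since $\lfloor k/2\rfloor+\lfloor(d-k)/2\rfloor=r-1$, Poincar\'e duality gives $\nu(F)=(r-1)b$. Further, $\Gamma P=B+\Pi$ and $\eta(B+\Pi)=\etr+b/2$. By \eqref{E:deteta},
\[
 \Det_{-\pi/2}(\Gamma P)=i^{-b}\,e^{-i\pi\etr}\prod_{k\ \ev}\Det'(\Delta|_{\Omega^k})^{1/2}.
\]
The total exponent of $\Det'(\Delta|_{\Omega^k})$ in \eqref{E:rho} is therefore $(-1)^{k+1}(k-1)/2$. As $\prod_k\Det'(\Delta|_{\Omega^k})^{(-1)^k}=1$, these factors multiply to $\TRS(M)$. Finally, $[\Gamma]=i^{rb}[i^{-r}\Gamma]$. Hence
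\[
 \rat(\CC)=(-1)^{(r-1)b}\,i^{(r-1)b}\,\TRS(M)\,[i^{-r}\Gamma]=i^{(1-r)b}\,\TRS(M)\,[i^{-r}\Gamma].
\]
The element $[i^{-r}\Gamma]$ is real, is positive with respect to $\gro_M$, and has $L^2$-norm one. By \eqref{E:CM}, $\TRS(M)[i^{-r}\Gamma]=\rho_{\eps,\gro_M}(\CC)$. \hfill$\square$

\subsection{Example}\label{SS:circle}
Let $M=\RR/2\pi\ZZ$ and $\n=\dd+ia\,\dd x$ with $a\in\CC\setminus\ZZ$. By \cite[\S10]{BK1}, $\rat=1-e^{2\pi ia}$. Take $\gro=\gro_M$, so that $\kappa=1$. Use one vertex and one positively oriented edge; then $\gamma=-1$. For $X=-\partial_x$ we have $\Lambda_X=0$, and \eqref{E:FT} gives $\rtt=1-e^{2\pi ia}$. For $X=\partial_x$ we have $D_X=B$ and $\teta_X=-a$, while $\rtt=e^{-2\pi ia}-1$. Both cases agree with \eqref{E:main}. The other Euler structures multiply $\rtt$ by powers of $e^{2\pi ia}$.

%------------------------------------------------------
\section{Applications}\label{S:appl}

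\subsection{The quotient as a Chern--Simons integral}
Orient the bundle $X^\perp$ so that $\RR X\oplus X^\perp$ has the orientation of $TM$. Let $\pm x_1,\dots,\pm x_{r-1}$ be the Chern roots of $X^\perp\otimes\CC$ and let $e(X^\perp)$ be the Euler class. Set $\mathcal L=\prod_jx_j/\tanh(x_j/2)$. This is a polynomial in the Pontrjagin classes of $M$, and in degree $d-1$ it coincides with the Hirzebruch $L$-class.

\begin{Cor}\label{C:CS}
Let $E=M\times\CC^n$ with a flat connection $\n=\dd+A$, and put
\[
 \operatorname{cs}(A)=\sum_{j\ge0}(-1)^j\Big(\frac{i}{2\pi}\Big)^{j+1}\frac{j!}{(2j+1)!}\,\Tr A^{2j+1}.
\]
Then
\begin{equation}\label{E:CS}
 \frac{\rat(E)}{\rtt(E)}=\kappa^n\exp\Big(-\pi i\int_M\big(\mathcal L+e(X^\perp)\big)\wedge\operatorname{cs}(A)\Big).
\end{equation}
\end{Cor}
\begin{proof}
The connection $\dd+uA$ has curvature $(u^2-u)A^2$. So $\operatorname{cs}(A)$ is the transgression of the Chern character from $\dd$ to $\n$. Let $\Theta_X$ be the product of the $\hat A$-class and the relative Chern character of the Clifford module $\Lambda_X$. The variation formula for the $\eta$-invariant, which is valid for non-unitary connections \cite{Gi,MZ}, states that
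\[
 \teta_X(E)\equiv\int_M\Theta_X\wedge\operatorname{cs}(A)\mod\ZZ .
\]
To compute $\Theta_X$, identify $\Lambda^\ev$ with the full exterior algebra of $X^\perp$. The Clifford action of $X^\perp$ is $\Gamma c(\cdot)$ and its chirality is $i\Gamma c(X)$. Thus $\Theta_X+\Theta_{-X}$ is the signature density $\mathcal L$ of $X^\perp$. The product of $i\Gamma\hc(X)$ and $i\Gamma c(X)$ is $\hc(X)c(X)$, which is the grading of the exterior algebra of $X^\perp$ by parity. Thus $\Theta_X-\Theta_{-X}$ is the Gauss--Bonnet density $e(X^\perp)$. Now apply Theorem~\ref{T:main}.
\end{proof}

The term $j=0$ in \eqref{E:CS} plays the role of the square root in \eqref{E:BK}. The terms with $j\ge1$ are locally constant in the flat connection. Together with $\kappa^n$ they make up the constant $e^{i\phi_{\mathcal C}}$. If $d=3$, then $\mathcal L=2$ and every $SL(n,\CC)$-bundle is trivial. Using $\Tr A=0$ and $\dd A=-A^2$ we obtain \eqref{E:CS3}.

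\subsection{Equality of the two torsions}
Theorem~\ref{T:main} and the transformation rules of Subsection~\ref{SS:FT} answer the second question of Braverman and Kappeler.

\begin{Cor}\label{C:equal}
Fix any unit vector field $X$. Let $E$ be a flat bundle of rank $n$ with monodromy $\alpha$. There exist $\eps'$ and $\gro'$ with $\rat(E)=\rho_{\eps',\gro'}(E)$ if and only if
\[
 e^{2\pi i\,\teta_X(E)}=\big(\pm i^{(1-r)b}\big)^n\det\alpha(\sigma)
\]
for some choice of the sign and some $\sigma\in\pi_1(M)$.
\end{Cor}

\subsection{The Turaev torsion of a unitary representation}
Let $\alpha$ be unitary and acyclic, with Ray--Singer torsion $\TRS(E)$. By \cite[\S\S7--8]{BK1}, $\rat(E)=\TRS(E)\,e^{-i\pi(\eta(B_E)-n\etr)}$. Hence Theorem~\ref{T:main} gives
\begin{equation}\label{E:phase}
 \rtt(E)=\kappa^{-n}\,\TRS(E)\,\exp\Big(2\pi i\,\teta_X(E)-i\pi\big(\eta(B_E)-n\etr\big)\Big).
\end{equation}
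The results of \cite{Fa} and \cite[\S14]{BK1} compare the phases at two representations in one component. Formula \eqref{E:phase} gives the phase at each representation separately.

Now let $d=3$. Let $X$ be the first vector of an oriented orthonormal framing, and give $M$ the spin structure defined by this framing. Let $N$ be a compact spin 4-manifold bounded by $M$. Let $\tilde E$ be an extension of $E$ to $N$ with a unitary connection, not necessarily flat. Assume that all the data are products near the boundary. Let $\mathcal S$ be the chiral Dirac operator of $N$ twisted by the bundle of positive spinors. This is the half-signature operator. We fix the orientation convention so that its tangential operator in the sense of \cite{APS1} is $B$, and we impose the Atiyah--Patodi--Singer boundary condition.

\begin{Cor}\label{C:sign}
In this situation, for every acyclic unitary flat bundle $E$ of rank $n$,
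\[
 \rho_{\eps,\gro_M}(E)=(-1)^{\ind\mathcal S_{\tilde E}-n\ind\mathcal S}\ \TRS(E).
\]
\end{Cor}
\begin{proof}
Let $S$ be the spinor bundle of $M$. Then $\Lambda^\ev\simeq S\otimes S$, and $B$ is the Dirac operator twisted by the second factor. The involution $i\Gamma\hc(X)$ acts on that factor as Clifford multiplication by $\pm iX$. The framing trivializes its eigenbundles. So $D_X$ has the leading symbol of the spin Dirac operator of $M$. By Lemma~\ref{L:mass} and the index theorem of \cite{APS1} for the Dirac operator of $N$,
\[
 \teta_X(E)\equiv\int_N\operatorname{ch}_2(\tilde E)\mod\ZZ .
\]
The same theorem for $\mathcal S$ gives
\[
 \ind\mathcal S_{\tilde E}-n\ind\mathcal S=2\int_N\operatorname{ch}_2(\tilde E)-\eta(B_E)+n\etr+\frac{nb}2 .
\]
Substitute both identities into \eqref{E:phase}, where now $\kappa=i^{-b}$. The factor $\kappa^{-n}$ cancels $e^{-i\pi nb/2}$, and the formula follows.
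\end{proof}

For $n=1$ this is the sign formula conjectured by Mikhaylov \cite[\S2.3]{Mi}. Other conventions for the kernel of $B$ in the boundary condition, or for the cohomological orientation, change it by a sign which does not depend on the line bundle.

%------------------------------------------------------
\end{document}
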